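# Minimax estimation of a template from diffeomorphically deformed images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $J$ noisy images of $n$ pixels in dimension $d$. Each is a copy of an unknown template of smoothness $s$, warped by its own unknown diffeomorphism of smoothness $\beta>\max(1,s,d/2)$. The warps may be large and their law is arbitrary. For sub-Gaussian noise of unknown spatial dependence, we show that the minimax squared error for recovering the template up to deformation is of exact order
$$(nJ)^{-2s/(2s+d)}+n^{-2s\beta/(2s\beta+d)}+n^{-2s/d}.$$
When $d\ge2$, this is also the local minimax rate around every smooth template. Knowing that the noise is white and Gaussian improves the middle term by at most a power of $\log(nJ)$. The rate is attained by a Fréchet-type mean in a weak multiscale norm. The analysis rests on a commutator estimate along the orbits of the diffeomorphism group.

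## 1. Introduction

### 1.1. Fréchet means of deformed images

In Grenander's pattern theory [13], a population of images is generated by letting a group act on one template. The usual estimator of the template is a Fréchet mean, that is, an image whose orbit is closest to the data in the least squares sense. In computational anatomy the group consists of diffeomorphisms, and this principle underlies the construction of atlases [16].

Minimax results in this area mostly concern finite-dimensional groups. Bigot and Gendre [7] considered $J$ randomly shifted curves sampled at $n$ points. For small shifts, a first Fourier coefficient bounded away from zero and $J\asymp n^\alpha$ with $\alpha\le1/6$, they proved that a smoothed Fréchet mean has risk at most of order $(nJ)^{-2s/(2s+1)}+n^{-1}$. They also proved that the first term cannot be improved. Known laws on the circle or on a compact Lie group are treated in [4, 5]. The literature on multi-reference alignment gives sharp results for uniform shifts [2, 12, 20]. For curves with more general time warps, rates for particular procedures are obtained in [10, 21].

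For images under non-rigid deformations, the available results concern consistency [1, 3, 6] and asymptotic bias [11]. We are not aware of a minimax rate. There are two obstacles. Each image brings a new infinite-dimensional nuisance parameter. Moreover, when $d\ge2$, sliding points along the level sets of a smooth image leaves it unchanged. The warps are then unidentifiable even without noise (see [23]), so an analysis cannot begin by estimating them, as in [7].

### 1.2. Model and objectives

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$. For $a=q+\alpha$, with $q\ge0$ an integer and $0<\alpha\le1$, let $C^a$ be the space of functions whose derivatives of order $q$ are $\alpha$-Hölder, with its usual norm. Let $\Phi(R)$ be the set of diffeomorphisms $\varphi$ of $\mathbb R^d$ such that $\varphi-\mathrm{id}$ is $\mathbb Z^d$-periodic and
$$\|\varphi-\mathrm{id}\|_{C^\beta}\le R,\qquad \|\varphi^{-1}-\mathrm{id}\|_{C^\beta}\le R .$$
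These maps act on $\mathbb T$. The radius $R>0$ is arbitrary.

Let $t_1,\dots,t_n$ be the regular grid of $\mathbb T$ with $n=N^d$ points, $N\ge3$. We observe
$$Y_{\ell,j}=f(\varphi_j(t_\ell))+\varepsilon_{\ell,j},\qquad \ell=1,\dots,n,\quad j=1,\dots,J. \tag{1.1}$$
The $\varphi_j$ are i.i.d. with an unknown law $\mathsf P$ on $\Phi(R)$. The noise images $\varepsilon_j\in\mathbb R^n$ are i.i.d. and independent of the warps. Their law $\mathsf Q$ belongs to the class $\mathcal Q_\sigma$ defined by
$$\mathbb E\exp(x\cdot\varepsilon_j)\le\exp(\sigma^2|x|^2/2)\qquad\text{for all }x\in\mathbb R^n .$$
Pixels of one image may thus be dependent. We write $\mathcal Q_\sigma^{\rm G}$ for the subclass whose only element is $\mathcal N(0,\sigma^2I_n)$.

The template lies in a Hölder ball of arbitrary radius $L>0$ around a function $f_0\in C^\infty(\mathbb T)$:
$$\mathcal F=\{f:\|f-f_0\|_{C^s}\le L\}.$$
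The choice $f_0=0$ gives the global minimax problem. A general $f_0$ with a small $L$ gives the local one.

Only the orbit of $f$ can be recovered, so we use the loss
$$\delta_{R'}(g,f)=\inf_{\chi\in\Phi(R')}\|g-f\circ\chi\|_{L^2}.$$
Some bound $R'$ is needed, because unrestricted diffeomorphisms can shrink the region where two images disagree. The minimax risk is
$$\mathcal R_{n,J}(\mathcal Q)=\inf_{\hat f}\ \sup_{f\in\mathcal F,\ \mathsf P,\ \mathsf Q\in\mathcal Q}\mathbb E\,\delta_{R'}^2(\hat f,f).$$

**Assumption 1.** $s>0$ and $\beta>\max(1,s,d/2)$.

For planar images, this only says that the warps are more than Lipschitz and smoother than the template.

### 1.3. Main contributions

Put
$$r_{n,J}=(nJ)^{-2s/(2s+d)}+n^{-2s\beta/(2s\beta+d)}+n^{-2s/d}.$$
We prove that for $d\ge2$, every $f_0$, every large enough $R'$ and $n$, and all $J\ge1$,
$$c\,r_{n,J}\le\mathcal R_{n,J}(\mathcal Q_\sigma)\le C\,r_{n,J}.$$
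There is no logarithmic gap and no constraint linking $J$ to $n$. For white Gaussian noise the same bounds hold, with a power of $\log(nJ)$ lost in the middle term of the lower bound.

The first and third terms are already present without deformations; compare [9]. The middle term is the price of the unknown diffeomorphisms. It has two notable features.

* It does not depend on $f_0$. Strong contrast in the template does not help, since fine details can still slide along level sets.
* Its exponent involves the product $s\beta$ for all $s$. Even when $f$ is known and smooth, a warped image $f\circ\varphi_j$ cannot in general be estimated faster than $n^{-2\beta/(2\beta+d)}$, because near a regular point of $f$ it ranges over a ball of $C^\beta$. This phenomenon is familiar for composite functions [17]. For $s>1$ and $J$ large, the template can therefore be estimated polynomially better than any image can be denoised, as long as the grid term does not dominate.

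Our estimator minimizes a weak norm of the residuals, built from finite families of test functions. This principle goes back to Yatracos [25] and Nemirovski [19], and is related to estimation by tests [8]. The main new ingredient is the deterministic Theorem 3.1, which shows that few test functions suffice to separate orbits. The Gaussian lower bound adapts the moment comparison for signals with few harmonics used in [2].

### 1.4. Organization of the paper

Section 2 defines the estimator. Sections 3 and 4 state the upper and lower bounds. Section 5 discusses them and lists what remains open. All proofs are in the Appendix.

## 2. Fréchet means of images in a multiscale norm

### 2.1. Smoothing

For $J$-tuples of functions on $\mathbb T$, set $\langle w,w'\rangle=J^{-1}\sum_j\int w_jw_j'$ and $\|w\|^2=\langle w,w\rangle$. Uniform and Hölder norms of tuples are maxima over $j$. All operations act componentwise, and a function $g$ is identified with $(g,\dots,g)$.

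Let
$$m=\Big\lfloor\min\big\{(nJ)^{1/(2s+d)},\ n^{\beta/(2s\beta+d)},\ N/3\big\}\Big\rfloor .$$
Then $m^{-2s}\asymp r_{n,J}$, and
$$H:=nJm^{-2s}\ge\max\big(m^d,\ Jm^{d/\beta}\big). \tag{2.1}$$

A function has *degree at most $M$* if it is a real trigonometric polynomial with frequencies in $[-M,M]^d$. Let $Z_j$ be the least squares fit of degree at most $m$ to the $j$th image, and let $Z=(Z_1,\dots,Z_J)$. Let $S$ be the Fourier multiplier with symbol $\eta(\cdot/m)$, where $\eta$ is a fixed smooth even function, supported in $(-1,1)^d$ and equal to $1$ near $0$. Let $\mathcal N\subset\mathcal F$ be an $m^{-s}$-net of $\mathcal F$ in the uniform norm, with $\log|\mathcal N|\le Cm^d$.

### 2.2. Test functions

The construction uses three constants $A\ge1$, $c_0\in(0,1]$ and $\lambda\ge1$, which will be chosen in this order. Put $\gamma=d/(2\beta)<1$. For integers $k\ge0$, define
$$\rho_k=c_02^{-k}/m,\qquad e_k=\lambda2^{\gamma k}m^{-s}.$$
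Here $\rho_k$ is a size of displacement. The number $e_k$ is the noise level incurred by a search over all warps at resolution $\rho_k$.

For a tuple $v$ of vector fields, let
$$D_vw=v\cdot\nabla w,\qquad |v|_k=\|v\|_\infty/\rho_k+\|v\|_{C^\beta}.$$
Let $V$ be the finite-dimensional space of tuples of vector fields of degree at most $m$.

Fix $g\in\mathcal N$ and put $F=Sg$. Define norms on $L^2(\mathbb T)^J$ by
$$\|w\|_{(k)}=\min_{v\in V}\Big\{|v|_k+\frac{\|w-D_vF\|}{e_k}\Big\},\qquad \|w\|_{(\ge k)}=\sup_{l\ge k}\|w\|_{(l)} .$$
Thus $\|w\|_{(k)}$ is bounded when $w$ is, up to an error of order $e_k$, the first-order effect on $F$ of a smooth displacement of order $\rho_k$.

Choose $R_1$ with $\Phi(R)\circ\Phi(R)\subset\Phi(R_1)$. For $\theta=(g',\chi)\in\mathcal N\times\Phi(R_1)^J$, put $G_\theta=S(g'\circ\chi)$. Partition $\Phi(R_1)$ into at most $\exp(C\rho_k^{-d/\beta})$ sets of uniform diameter at most $\rho_k$. A *$k$-cell* is the product of a singleton $\{g'\}$ and $J$ of these sets.

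In each $k$-cell, select if possible one $\theta$ such that $\|G_\theta-F\|_{(\ge k+1)}\le A$. By the Hahn–Banach theorem, there is then a $\tau\in L^2(\mathbb T)^J$ with
$$\langle G_\theta-F,\tau\rangle=\|G_\theta-F\|_{(k)},\qquad |\langle w,\tau\rangle|\le\|w\|_{(k)}\quad\text{for all }w. \tag{2.2}$$
Let $\mathcal T_k$ contain one such $\tau$ for each $g\in\mathcal N$ and each selected $\theta$. These families do not depend on the data. By (2.1),
$$\|\tau\|\le1/e_k\quad(\tau\in\mathcal T_k),\qquad \log|\mathcal T_k|\le C(c_0)\,4^{\gamma k}H, \tag{2.3}$$
where $C(c_0)$ does not depend on $\lambda$.

### 2.3. The estimator

Define the seminorm
$$\|w\|_*=\sup_{k\ge0}\ \max_{\tau\in\mathcal T_k}\ \sup_{\chi\in\Phi(R)^J}|\langle w\circ\chi,\tau\rangle| ,$$
and let
$$\hat f\in\operatorname*{argmin}_{g\in\mathcal N}\ \min_{\psi\in\Phi(R)^J}\|Z-g\circ\psi\|_* . \tag{2.4}$$
The inner minimum is attained because $\Phi(R)$ is compact in the uniform topology. Ties are broken by a fixed ordering of $\mathcal N$. With $\|\cdot\|$ in place of $\|\cdot\|_*$, formula (2.4) would define an ordinary Fréchet mean of the smoothed images.

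## 3. Upper bound on the risk

### 3.1. Separation of orbits

**Theorem 3.1.** *Under Assumption 1, there are constants $A,c_0,\lambda_0,R_0,C$, depending only on $d,s,\beta,L,R,f_0$, with the following property. If $\lambda\ge\lambda_0$, $g,g'\in\mathcal N$ and $\psi,\psi'\in\Phi(R)^J$, then*
$$\|g'\circ\psi'-g\circ\psi\|_*\le\tfrac12\quad\Longrightarrow\quad\delta_{R_0}(g',g)\le C\lambda m^{-s}.$$

No assumption is made on the gradient or on the level sets of $g$. The proof goes from fine displacements to coarse ones. At each level it shows that the parameters of a cell that have passed the finer tests behave linearly, so that one test function per cell is enough.

The obstacle is the curvature of the orbit, which produces terms $D_uD_vF$. These are symmetric in $u$ and $v$ up to $D_{[u,v]}F$, which is tangent to the orbit. One can therefore always let the smaller displacement act last. The resulting errors are of order $m\rho_ke_k$, and they are summable because $\gamma<1$.

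### 3.2. Convergence rates over Hölder balls

**Theorem 3.2.** *Under Assumption 1, take $A,c_0,R_0$ as in Theorem 3.1, and $\lambda$ large enough in terms of $d,s,\beta,L,R,f_0,\sigma$. There is a constant $C$ such that, for all $n$, $J$ and $R'\ge R_0$,*
$$\sup_{f\in\mathcal F,\ \mathsf P,\ \mathsf Q\in\mathcal Q_\sigma}\mathbb E\,\delta^2_{R'}(\hat f,f)\le C\,r_{n,J}.$$

The proof uses nothing about the warps except that they belong to $\Phi(R)$. They may even depend on the noise.

For rough templates, the least squares Fréchet mean is enough. Let $\Psi\subset\Phi(R)$ be a uniform $1/m$-net with $\log|\Psi|\le Cm^{d/\beta}$, and let
$$\bar f\in\operatorname*{argmin}_{g\in\mathcal N}\sum_{j=1}^J\min_{\psi\in\Psi}\sum_{\ell=1}^n\big(Y_{\ell,j}-g(\psi(t_\ell))\big)^2 .$$

**Proposition 3.1.** *Under Assumption 1 with $s\le1$, the bound of Theorem 3.2 also holds for $\bar f$, for every $R'\ge R_1$.*

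## 4. Lower bounds on the risk

**Assumption 2.** Either $d\ge2$, or $f_0$ is constant on some open set.

**Theorem 4.1.** *Suppose that Assumptions 1 and 2 hold, and fix $L,R,R',\sigma>0$. There are constants $c,n_0>0$ and $b=b(s,\beta)>0$ such that, for all $n\ge n_0$ and $J\ge1$,*
$$\mathcal R_{n,J}(\mathcal Q_\sigma)\ge c\,r_{n,J},$$
$$\mathcal R_{n,J}(\mathcal Q^{\rm G}_\sigma)\ge c\Big((nJ)^{-2s/(2s+d)}+\frac{n^{-2s\beta/(2s\beta+d)}}{(\log nJ)^{b}}+n^{-2s/d}\Big).$$

In the Gaussian bound, the hypotheses being compared share the same law $\mathsf P$. Knowing that law would not help.

**Corollary 4.1.** *Under Assumptions 1 and 2, for each $R'\ge R_0$, we have $\mathcal R_{n,J}(\mathcal Q_\sigma)\asymp r_{n,J}$ uniformly in $n\ge n_0$ and $J\ge1$. The estimator $\hat f$ attains this rate, and so does $\bar f$ if $s\le1$ and $R'\ge R_1$.*

## 5. Discussion

If $s\le d(\beta-1)/(2\beta)$, the grid term dominates the middle term, and the deformations cost nothing in rate. Otherwise the critical number of images is
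$$J^*=n^{d(\beta-1)/(2s\beta+d)}.$$
For $J\le J^*$, the template is estimated at the same rate as from perfectly aligned images. For $J\ge J^*$, the risk stays of order $n^{-2s\beta/(2s\beta+d)}$. For example, with $d=2$, $s=2$ and $\beta=3$, we get $J^*=n^{2/7}$ and a limiting risk $n^{-6/7}$, whereas single images are denoised at best at rate $n^{-3/4}$.

As $\beta\to\infty$, the exponent of the middle term tends to $-1$, the exponent of the alignment term in [7]. Fréchet means are known to be biased as $J\to\infty$ [11]. Corollary 4.1 identifies the smallest limiting error that any estimator can have when the spatial dependence of the noise is unknown.

Several questions are not settled here. For white Gaussian noise we determine the middle term only up to logarithms. We do not know whether a least squares Fréchet mean is optimal for $s>1$, nor what happens outside Assumption 1. Finally, the estimator (2.4) uses the constants of the model and requires an exhaustive search. It establishes what is statistically possible and is not a practical algorithm.

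## Appendix: Proof of the main results

We use the following standard facts. See [14, Appendix A] for (F1) and [18] for (F2).

**(F1)** We have $\|uv\|_{C^\beta}\le C(\|u\|_\infty\|v\|_{C^\beta}+\|u\|_{C^\beta}\|v\|_\infty)$. Composition with $\varphi\in\Phi(R)$ is bounded on $L^2$ and on $C^a$ for $a\le\beta$, uniformly in $\varphi$. A composition of elements of $\Phi(R)$ and $\Phi(R')$ lies in some $\Phi(R'')$, with $R''$ depending only on $R,R',d,\beta$. If $\|u\|_{C^\beta}$ is small enough, then $\mathrm{id}+u\in\Phi(C\|u\|_{C^\beta})$.

**(F2)** For $0<\rho\le1$, a bounded subset of $C^a$ can be partitioned into at most $\exp(C\rho^{-d/a})$ sets of uniform diameter at most $\rho$.

**(F3)** The operator $S$ is bounded on $L^\infty$ and on $C^\beta$, uniformly in $m$. Moreover,
$$\|w-Sw\|_\infty\le Cm^{-a}\|w\|_{C^a},\qquad\|\nabla Sw\|_\infty\le Cm^{(1-a)_+}\|w\|_{C^a}.$$
If $w$ has degree at most $M$, the norm of $\nabla w$ is at most $CM$ times that of $w$, in each of $L^2$, $L^\infty$ and $C^\beta$ (Bernstein's inequality).

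### A.1. Proof of Theorem 3.1

Fix $g\in\mathcal N$ and $F=Sg$. In this subsection, constants denoted by $C$ do not depend on $A,c_0,\lambda,m,J$ or the levels, unless stated otherwise.

Since $|v|_k\le|v|_{k+1}$ and $e_k\le e_{k+1}\le2e_k$,
$$\|w\|_{(\ge k)}\le\|w\|/e_k,\qquad\|w\|_{(\ge k)}\le2\|w\|_{(\ge k+1)}. \tag{A.1}$$
For every tuple $u$ of $C^\beta$ vector fields,
$$\|D_uF\|_{(k)}\le C|u|_k. \tag{A.2}$$
To see this, take $v=Su$ in the definition. By (F3), $\|D_{u-Su}F\|\le Cm^{-\beta+(1-s)_+}|u|_k\le Cm^{-s}|u|_k$.

Now let $h\le k$, and let the fields $u,u'$ and the function $z$ have degree at most $pm$. Since $m\|u\|_\infty\le c_02^{-h}|u|_h$, facts (F1) and (F3) give
$$|D_uu'|_k+|D_{u'}u|_k\le Cpc_02^{-h}|u|_h|u'|_k,\qquad\|D_uz\|\le Cpc_02^{-h}|u|_h\|z\|. \tag{A.3}$$
The second inequality also holds in the uniform norm. We write $[u,u']=D_uu'-D_{u'}u$, so that $D_uD_{u'}-D_{u'}D_u=D_{[u,u']}$. The time-one flow of $y\in V$ is denoted by $\exp(y)$.

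**Lemma A.1.** *Let $B\ge1$ and $k\ge0$. The following statements hold if $c_0$ is small enough in terms of $B$.*

*(i) If $y\in V$ and $|y|_k\le B$, then $Q(y):=\exp(y)-\mathrm{id}-y$ satisfies $|Q(y)|_k\le1$, and $\exp(y)\in\Phi(B+1)^J$. For $w$ of degree at most $2m$, we have $w\circ\exp(y)=\sum_{i\ge0}D_y^iw/i!$, with uniform convergence.*

*(ii) For every field $v$ with $|v|_k\le B$, there is $y\in V$ such that $|y|_k\le CB$ and $\|\exp(y)-\mathrm{id}-v\|_\infty\le CBm^{-\beta}$.*

*Proof.* Each application of $D_y$ raises the degree by at most $m$. Hence (A.3) gives
$$|D_y^iy|_k\le i!\,(Cc_0B)^iB,\qquad\|D_y^iw\|_\infty\le(i+1)!\,(Cc_0B)^i\|w\|_\infty .$$
Taylor's formula in time along the flow yields the series for $w\circ\exp(y)$, as well as $Q(y)=\sum_{i\ge1}D_y^iy/(i+1)!$. Thus $|Q(y)|_k\le1$ for small $c_0$. The inverse of $\exp(y)$ is $\exp(-y)$, so (i) follows.

For (ii), let $C_S\ge1$ be such that $|Su|_k\le C_S|u|_k$ for all $u$. Apply (i) with $B'=C_S(B+1)$. The continuous map $y\mapsto S(v-Q(y))$ sends $\{y\in V:|y|_k\le B'\}$ into itself, so it has a fixed point $y$ by Brouwer's theorem. For this $y$,
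$$\exp(y)-\mathrm{id}-v=(S-I)(v-Q(y)),$$
and (F3) concludes. ∎

The next lemma is the central estimate.

**Lemma A.2.** *Let $y\in V$, let $w$ have degree at most $pm$ with $p\ge2$, and let $l\ge0$. Then*
$$\|D_yw\|_{(\ge l)}\le Cpc_0\big(|y|_0+\|D_yF\|_{(\ge l)}\big)\|w\|_{(\ge l)}.$$

*Proof.* Put $a=|y|_0+\|D_yF\|_{(\ge l)}$ and $b=\|w\|_{(\ge l)}$. For each $i\ge l$, choose $v_i,y_i\in V$ such that
$$w=D_{v_i}F+z_i,\qquad|v_i|_i+\|z_i\|/e_i\le b,$$
$$D_yF=D_{y_i}F+z_i',\qquad|y_i|_i+\|z'_i\|/e_i\le a .$$
The remainders $z_i$ and $z_i'$ have degree at most $pm$. Set $B_i=D_{v_i}D_{y_i}F$. For $k\ge l$, commuting $D_y$ and $D_{v_k}$ gives
$$D_yw=D_yz_k+D_{[y,v_k]}F+D_{v_k}z_k'+B_k .$$
By (A.1)–(A.3), each of the first three terms has $\|\cdot\|_{(k)}$-norm at most $Cpc_0ab$.

To bound $B_k$, observe that
$$D_{y_i-y_{i+1}}F=z'_{i+1}-z'_i,\qquad D_{v_i-v_{i+1}}F=z_{i+1}-z_i .$$
Since $B_i-B_{i+1}=D_{v_i}D_{y_i-y_{i+1}}F+D_{v_i-v_{i+1}}D_{y_{i+1}}F$, a second commutation gives
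$$B_i-B_{i+1}=D_{v_i}(z'_{i+1}-z'_i)+D_{y_{i+1}}(z_{i+1}-z_i)+D_{[v_i-v_{i+1},\,y_{i+1}]}F .$$
By (A.3), the first two terms have $L^2$ norm at most $Cpc_0ab\,2^{-i}e_i$. The commutator has $|\cdot|_i$-norm at most $Cc_0ab\,2^{-i}$, and the same bound holds for its $|\cdot|_k$-norm when $k\le i$. Also $B_i\to0$ uniformly, by (A.3). Therefore (A.1) and (A.2) give
$$\|B_k\|_{(k)}\le Cpc_0ab\sum_{i\ge k}2^{-i}\big(1+2^{\gamma(i-k)}\big)\le Cpc_0ab,$$
because $\gamma<1$. Take the supremum over $k\ge l$. ∎

**Lemma A.3.** *Let $B\ge1$, and let $c_0$ be small enough in terms of $B$. Suppose that $y\in V$, that $G$ has degree at most $m$, and that $|y|_0$, $\|D_yF\|_{(\ge l)}$ and $\|G-F\|_{(\ge l)}$ are at most $B$. Then*
$$\|G\circ\exp(y)-G-D_yF\|_{(\ge l)}\le1 .$$

*Proof.* By Lemma A.1(i), the function to be bounded equals
$$\sum_{i\ge1}\Big(\frac{D_y^i(D_yF)}{(i+1)!}+\frac{D_y^i(G-F)}{i!}\Big).$$
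For $w$ of degree at most $2m$, iterating Lemma A.2 gives $\|D_y^iw\|_{(\ge l)}\le(i+1)!(Cc_0B)^i\|w\|_{(\ge l)}$. The sum therefore has norm at most $B\sum_{i\ge1}(i+2)(Cc_0B)^i$, which is at most $1$ for small $c_0$. ∎

**Lemma A.4.** *There are constants $C_1$ and $\lambda_0$, not depending on $A$, such that the following holds when $\lambda\ge\lambda_0$ and $c_0$ is small enough in terms of $A$. If $\theta,\theta'$ lie in the same $k$-cell and*
$$\|G_\theta-F\|_{(\ge k+1)}\le A,\qquad\|G_{\theta'}-F\|_{(\ge k+1)}\le A,$$
*then $\|G_{\theta'}-G_\theta\|_{(k)}\le C_1$.*

*Proof.* Write $\theta=(g',\chi)$, $\theta'=(g',\chi')$, $G=G_\theta$ and $G'=G_{\theta'}$. By (F1), the field $v=\chi^{-1}\circ\chi'-\mathrm{id}$ satisfies $|v|_k\le C$. Lemma A.1(ii) provides $y\in V$ with $|y|_k\le C_2$ and $\|\exp(y)-\mathrm{id}-v\|_\infty\le Cm^{-\beta}$, where $C_2$ does not depend on $A$.

The tuple $g'\circ\chi$ is bounded in $C^s$, and $g'\circ\chi'=(g'\circ\chi)\circ(\mathrm{id}+v)$. Since $\beta\min(s,1)\ge s$, fact (F3) gives
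$$\|G'-G\circ\exp(y)\|_\infty\le Cm^{-s}\le e_0 \tag{A.4}$$
when $\lambda\ge\lambda_0$. By (A.1), $G-F$ and $G'-F$ have $\|\cdot\|_{(\ge k)}$-norm at most $2A$.

Let $X_l=\|D_yF\|_{(\ge l)}$. We claim that $X_l\le4A+2$ for all $l\ge k$. This holds for large $l$ by (A.1). Suppose that it holds for $l+1$, with $l\ge k$. Then $X_l\le8A+4$ by (A.1), so Lemma A.3 applies with $B=\max(8A+4,C_2)$. Together with (A.4), it gives
$$\|G'-G-D_yF\|_{(\ge l)}\le2. \tag{A.5}$$
Hence $X_l\le4A+2$, which proves the claim.

In particular, (A.5) holds for $l=k$. Thus $\|G'-G\|_{(k)}\le|y|_k+2\le C_2+2=:C_1$. ∎

*Proof of Theorem 3.1.* Set $A=2C_1+1$. Then choose $c_0$ so that Lemma A.4 holds, and so that Lemmas A.1 and A.3 hold with $B=2A+2$. From now on constants may depend on $A$.

Put $\chi=\psi'\circ\psi^{-1}$, $\theta=(g',\chi)$ and $G=G_\theta$. Composing with $\psi^{-1}$ in the definition of $\|\cdot\|_*$ shows that $|\langle g'\circ\chi-g,\tau\rangle|\le1/2$ for all test functions $\tau$. The tuple $G-F$ differs from $g'\circ\chi-g$ by at most $Cm^{-s}$. After increasing $\lambda_0$, we obtain
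$$|\langle G-F,\tau\rangle|\le1\qquad\text{for all }\tau\in\textstyle\bigcup_k\mathcal T_k .$$

*Step 1: $\|G-F\|_{(\ge0)}\le A$.* The bound $\|G-F\|_{(\ge k)}\le A$ holds for large $k$ by (A.1). Suppose that it holds for $k+1$. Then the $k$-cell of $\theta$ has a selected element $\theta_c$, with a test function $\tau$ satisfying (2.2). Using Lemma A.4 twice,
$$\|G-F\|_{(k)}\le C_1+\|G_{\theta_c}-F\|_{(k)}=C_1+\langle G_{\theta_c}-F,\tau\rangle\le2C_1+\langle G-F,\tau\rangle\le A .$$
Downward induction proves the claim.

*Step 2: $G$ is close to the orbit of $F$.* Consider the nonempty compact convex set
$$\mathcal Y=\{y\in V:\ |y|_0\le A+1,\ \|D_yF\|_{(\ge0)}\le2A+2\}.$$
For $y\in\mathcal Y$, put $\mathcal E(y)=F\circ\exp(y)-F-D_yF$. This depends continuously on $y$, and $\|\mathcal E(y)\|_{(\ge0)}\le1$ by Lemma A.3. Hence $\|G-F-\mathcal E(y)\|_{(\ge0)}\le A+1$. It follows that the convex set
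$$\Gamma(y)=\big\{y'\in V:\ |y'|_0+\|G-F-\mathcal E(y)-D_{y'}F\|/e_0\le A+1\big\}$$
is nonempty. By (A.1) and the triangle inequality, it is contained in $\mathcal Y$.

The graph of $\Gamma$ is closed, so Kakutani's fixed point theorem gives $y\in\Gamma(y)$. For this $y$,
$$\|G-F\circ\exp(y)\|\le(A+1)e_0 .$$
Put $\omega=\exp(y)\in\Phi(A+2)^J$. By (F3), $\|g'\circ\chi-g\circ\omega\|\le Ce_0$. Hence $\|g'\circ\chi_j-g\circ\omega_j\|_{L^2}\le Ce_0$ for at least one $j$. Compose with $\chi_j^{-1}$, and choose $R_0$ such that $\Phi(A+2)\circ\Phi(R_1)\subset\Phi(R_0)$. ∎

### A.2. Proof of Theorem 3.2

Since $2m<N$, the empirical and $L^2$ inner products agree on functions of degree at most $m$. Write $Z=\bar Z+\xi$, where $\bar Z$ and $\xi$ are the least squares fits to the signal and to the noise. The fit is an orthogonal projection for the empirical inner product, so
$$\|\bar Z-f\circ\varphi\|\le2\|f\circ\varphi-S(f\circ\varphi)\|_\infty\le Cm^{-s}. \tag{A.6}$$
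For a tuple $T$ of degree at most $m$, the variable $\langle\xi,T\rangle$ is sub-Gaussian with variance proxy $\sigma^2\|T\|^2/(nJ)$.

We first bound $\|\xi\|_*$. Let $w$ have degree at most $m$, let $\chi,\chi'\in\Phi(R)^J$, and put $v=\chi'-\chi$. Taylor's series gives
$$\|w\circ\chi'-w\circ\chi\|\le\sum_{\alpha\neq0}\frac{\|v\|_\infty^{|\alpha|}}{\alpha!}\|(\partial^\alpha w)\circ\chi\|\le C\big(e^{2\pi dm\|v\|_\infty}-1\big)\|w\|.$$
Combined with (F1), this bounds the left side by $C\varrho(\chi,\chi')\|w\|$, where $\varrho(\chi,\chi')=\min(1,m\|\chi-\chi'\|_\infty)$.

Fix $\tau\in\mathcal T_k$. By duality, $\langle\xi\circ\chi,\tau\rangle=\langle\xi,T_\chi\rangle$ for a tuple $T_\chi$ of degree at most $m$ such that
$$\|T_\chi\|\le C/e_k,\qquad\|T_\chi-T_{\chi'}\|\le C\varrho(\chi,\chi')/e_k .$$
By (F2), the $\varrho$-entropy of $\Phi(R)^J$ at radius $x\le1$ is at most $CJ(m/x)^{d/\beta}$. Its square root is integrable at $0$, since $\gamma<1$. The tail form of Dudley's inequality [24, Theorem 8.1.6] shows that, for $t\ge1$ and with probability at least $1-4e^{-t^2}$,
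$$\sup_\chi|\langle\xi\circ\chi,\tau\rangle|\le\frac{C\sigma}{e_k\sqrt{nJ}}\big(\sqrt{Jm^{d/\beta}}+t\big).$$

Take $t^2=(C(c_0)+1)4^{\gamma k}H$, and apply a union bound over $\tau$ and $k$, using (2.1) and (2.3). Since $e_k\sqrt{nJ}=\lambda2^{\gamma k}\sqrt H$, we get $\|\xi\|_*\le C\sigma/\lambda$ outside an event of probability at most
$$4\sum_{k\ge0}\exp(-4^{\gamma k}H)\le C\exp(-m^d).$$
These constants do not depend on $\lambda$.

Choose $f^\circ\in\mathcal N$ with $\|f-f^\circ\|_\infty\le m^{-s}$. We have $\|w\|_*\le C\|w\|/e_0$ for every $w$. On the good event, (A.6) therefore gives
$$\|Z-f^\circ\circ\varphi\|_*\le C(\sigma+1)/\lambda\le1/4$$
when $\lambda$ is large. If $(\hat f,\hat\psi)$ is the minimizer in (2.4), it follows that $\|\hat f\circ\hat\psi-f^\circ\circ\varphi\|_*\le1/2$. Theorem 3.1 yields $\delta_{R_0}(\hat f,f^\circ)\le Cm^{-s}$, and hence $\delta_{R_0}(\hat f,f)\le Cm^{-s}$.

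The loss is bounded on the bad event, and $\exp(-m^d)\le Cm^{-2s}$. This completes the proof. ∎

### A.3. Proof of Proposition 3.1

Condition on the warps, and let $\|\cdot\|_n$ be the empirical norm over all $nJ$ observations. The family $\{g\circ\psi:g\in\mathcal N,\ \psi\in\Psi^J\}$ has log-cardinality at most $CH$. Since $s\le1$, it contains some $G^\circ$ with $\|G^\circ-f\circ\varphi\|_\infty\le Cm^{-s}$.

Let $\bar G=\bar f\circ\bar\psi$ be the least squares fit. Comparing its criterion with that of $G^\circ$ gives
$$\|\bar G-G^\circ\|_n\le2\|G^\circ-f\circ\varphi\|_n+2\max_G\frac{|\langle\varepsilon,G-G^\circ\rangle_n|}{\|G-G^\circ\|_n},$$
where the maximum is over the members of the family with a nonzero denominator. Its second moment is at most $C\sigma^2H/(nJ)=C\sigma^2m^{-2s}$.

For $s\le1$ we have $\|w\|\le\|w\|_n+CN^{-s}\|w\|_{C^s}$. Hence $\mathbb E\|\bar f\circ\bar\psi-f\circ\varphi\|^2\le Cm^{-2s}$. Choose the index $j$ with the smallest error and compose with $\bar\psi_j^{-1}$. ∎

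### A.4. Proof of Theorem 4.1

Constants may now depend on all the fixed parameters, and $n$ is large. We bound the risk from below by each term separately.

A *chart* is a smooth diffeomorphism $\kappa$ from a neighborhood of $[0,1]^d$ onto an open subset of $\mathbb T$. Let $\mathbf e$ be the first coordinate vector, and let $p=\lceil\beta\rceil$.

**Lemma A.5.** *Fix a chart $\kappa$. Let $P,P'$ be bounded functions on $\mathbb T$, let $t,\epsilon>0$, and let $U\subset[0,1]^d$ be measurable. Suppose that, for $z\in U$ and $0\le i\le p$, the point $z+it\mathbf e$ lies in $[0,1]^d$ and*
$$P(\kappa(z+it\mathbf e))=(-1)^iP(\kappa(z)),\qquad|P(\kappa(z))|\ge\|P'\|_\infty+\epsilon .$$
*If $\epsilon\ge C_3t^\beta$ for a suitable constant $C_3$, then every $g$ satisfies*
$$\delta_{R'}(g,f_0+P)+\delta_{R'}(g,f_0+P')\ge c\,\epsilon|U|^{1/2}.$$

*Proof.* By the triangle inequality and (F1), it suffices to bound from below the $L^2$ norm of
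$$w=P-P'\circ\chi+(f_0-f_0\circ\chi),$$
for $\chi$ in a fixed set $\Phi(R'')$. Take the $p$th finite difference of $w\circ\kappa$ with step $t\mathbf e$, at $z\in U$. The first term contributes exactly $2^p|P(\kappa(z))|$ in modulus, and the second at most $2^p\|P'\|_\infty$. The third is bounded in $C^\beta$ and contributes $O(t^\beta)$.

The difference is thus at least $2^{p-1}\epsilon$ in modulus on $U$. Its $L^2(U)$ norm is at most $C\|w\|_{L^2}$, which proves the lemma. ∎

Suppose in addition that $f_0+P$ and $f_0+P'$ belong to $\mathcal F$, and that they generate laws of the data within total variation distance $1/2$. Le Cam's two-point argument [22, Chapter 2] then bounds the risk from below by $c\epsilon^2|U|$.

#### Step 1: the grid term

Take $\varphi_j=\mathrm{id}$, white Gaussian noise, $P'=0$ and $P(x)=aN^{-s}\sin(2\pi Nx_1)$, with a small constant $a$. Both templates belong to $\mathcal F$, and they agree on the grid.

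Apply Lemma A.5 with $\kappa(z)=z/2$, $t=1/N$, $\epsilon=aN^{-s}/2$ and
$$U=\{z\in[0,1/2]^d:|\sin(\pi Nz_1)|\ge1/2\}.$$
The condition $\epsilon\ge C_3t^\beta$ holds for large $N$ because $\beta>s$. The risk is at least $cn^{-2s/d}$.

#### Step 2: the term $(nJ)^{-2s/(2s+d)}$

Again take $\varphi_j=\mathrm{id}$ and white Gaussian noise. Let $M=\lceil(nJ)^{1/(2s+d)}\rceil$. Add to $f_0$ disjoint smooth bumps of width $1/M$ and height $aM^{-s}$, indexed by a Varshamov–Gilbert code [22, Lemma 2.9]. For small $a$, this gives a family $(f_\omega)_{\omega\in\Omega}$ in $\mathcal F$ with the following properties:

* $\log|\Omega|\ge M^d/12$;
* the mutual $L^2$ distances are at least $caM^{-s}$;
* the Kullback–Leibler divergences from the law under $f_0$ are at most $Ca^2M^d$.

Let $\eta_1>0$ be a small constant. Take a uniform net of $\Phi(R')$ of mesh $\eta_1M^{-\max(s,1)}$. By (F2) and Assumption 1, its log-cardinality is $o(M^d)$.

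If $\delta_{R'}(g,f_\omega)<\eta_1M^{-s}$, some point $\chi$ of the net satisfies
$$\|g\circ\chi^{-1}-f_\omega\|_{L^2}\le C\eta_1^{\min(s,1)}M^{-s}.$$
When $\eta_1$ is small in terms of $a$, this holds for at most one $\omega$ for each $\chi$. So any $g$ is that close to at most $\exp(o(M^d))$ of the templates.

Let $\omega$ be uniform on $\Omega$, and let $\hat g$ be any estimator. Apply the inequality $\mathbb P(\mathcal A)\log(1/\mathbb P'(\mathcal A))\le\mathrm{KL}(\mathbb P,\mathbb P')+\log2$, where under $\mathbb P'$ the data are generated from $f_0$ independently of $\omega$. It gives
$$\mathbb P\big(\delta_{R'}(\hat g,f_\omega)<\eta_1M^{-s}\big)\le\frac{Ca^2M^d+\log2}{M^d/12-o(M^d)}\le\frac12$$
for small $a$. The risk is at least $cM^{-2s}$.

#### Step 3: patterns that slide along level sets

By Assumption 2, there is a chart $\kappa$ such that $f_0\circ\kappa$ does not depend on $z_1$. Indeed, if $f_0$ is constant on an open set, any chart inside that set works. Otherwise $d\ge2$, and near a regular point we can use an affine function of $f_0$ as the last coordinate.

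We work in this chart, extending functions by $0$ and warps by the identity. Hölder norms of functions and of small displacements change by bounded factors.

Let $1/h=\lceil n^{1/(2s\beta+d)}\rceil$, and divide $[0,1]^d$ into cubes of side $h$. Each cube contains at most $Cnh^d$ design points. Within a cube we use coordinates centered at its midpoint.

Fix a smooth function $\zeta$, compactly supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$. Put $\Delta=c_1h^\beta$. In each cube, consider the map
$$z\mapsto z+\vartheta\,\zeta(z/h)\,\mathbf e,\qquad|\vartheta|\le\Delta,$$
with a separate value of $\vartheta$ for each cube. If $c_1\le1/8$ is small enough, the resulting warp $\varphi$ belongs to $\Phi(R)$ by (F1). It preserves each cube and satisfies $f_0\circ\varphi=f_0$.

For an integer $\Lambda\ge s+1$, choose a smooth $w_\Lambda:\mathbb R\to[0,1]$ that is supported in $[-1/8,1/8]$, equals $1$ on $[-1/16,1/16]$, and satisfies
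$$|w_\Lambda^{(i)}|\le(C\Lambda)^i\qquad(i\le\Lambda).$$
Such a function is obtained by repeated convolution [15, Theorem 1.4.2]. Put $W(z)=\prod_rw_\Lambda(z_r/h)$. Given a profile $\varpi$ and a frequency $\nu\ge1/\Delta$, define in every cube
$$P(z)=aW(z)\varpi(z_1),\qquad a=c_2\nu^{-s}.$$
The function $\zeta(z/h)$ equals $1$ wherever the displaced window can be nonzero. Hence, in each cube,
$$P\circ\varphi(z)=aW(z+\vartheta\mathbf e)\,\varpi(z_1+\vartheta). \tag{A.7}$$

In both uses below, $|\varpi^{(i)}|\le2\nu^i$ and $\Lambda/h\le C\nu$. By interpolation, $\|P\|_{C^s}\le Cc_2$. Also $nh^da^2\le c_2^2\,nh^{d+2s\beta}\le c_2^2$. We choose $c_2$ so small that $\|P\|_{C^s}\le L$ and
$$4a^2\times(\text{number of design points in a cube})\le\sigma^2 . \tag{A.8}$$

#### Step 4: the middle term for $\mathcal Q_\sigma$

Take $\Lambda=\lceil s\rceil+1$, $\nu=\pi/(2\Delta)$ and $\varpi(x)=\cos\nu x$. Let the $\vartheta$'s be independent and uniform on $\{-\Delta,\Delta\}$. By (A.7), the mean $P'=\mathbb E(P\circ\varphi)$ is given in each cube by
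$$P'(z)=\frac a2\big(W(z-\Delta\mathbf e)-W(z+\Delta\mathbf e)\big)\sin\nu z_1 .$$
Thus $\|P'\|_\infty\le Ca\Delta/h\le a/4$. Moreover $\|P'\|_{C^s}\le Cc_2\le L$, after decreasing $c_2$ if necessary.

Let $X$ be the vector of values of $P\circ\varphi-P'$ on the grid. It is a sum, with independent uniform signs, of vectors with disjoint supports. By (A.8), each of them has squared length at most $\sigma^2/4$. Since $\cosh u\le e^{u^2/2}$, the law of $X$ belongs to $\mathcal Q_{\sigma/2}$.

Let $\varepsilon'\sim\mathcal N(0,\sigma^2I_n/2)$ be independent of $X$. The following two admissible models give exactly the same law of the data:

* template $f_0+P$, random warps as above, and noise $\varepsilon'$;
* template $f_0+P'$, identity warps, and noise $X+\varepsilon'$.

Apply Lemma A.5 with $t=\pi/\nu$ and $\epsilon=a/4$. Let $U$ consist of the points of each cube with $|z|_\infty\le h/32$ and $|\cos\nu z_1|\ge1/2$. For large $n$ we have $pt\le h/32$, $|U|\ge c$ and, since $\beta>s$, $\epsilon\ge C_3t^\beta$. The risk is at least
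$$ca^2\ge c\,n^{-2s\beta/(2s\beta+d)}.$$

#### Step 5: the middle term for white Gaussian noise

Let $C_4,C_5$ be large constants, with $C_4$ an integer. Set
$$\Lambda=\lceil\log(nJ)\rceil+C_4,\qquad K=2\Lambda+1,\qquad b_0=\max\Big(2,\frac{\beta+2}{\beta-s}\Big),$$
$$\nu=C_5\Lambda^{b_0}/\Delta,\qquad\mu=\nu/K .$$
Let $P_\pm$ correspond to the profiles
$$\varpi_\pm(x)=\cos\mu x\pm K^{-2}\cos\nu x .$$
Under both hypotheses, the $\vartheta$'s are independent with density $q(\vartheta)$ proportional to $w_\Lambda(\vartheta/\Delta)$.

*Separation.* Since $K$ is odd, both profiles change sign under translation by $t=\pi/\mu$. The inequality $1-\cos Kx\le K^2(1-\cos x)$ then gives $\|\varpi_-\|_\infty\le1-K^{-2}$. On the other hand, $\cos x\ge1-x^2/2$ shows that $\varpi_+(x)\ge1$ whenever $\mu x$ is within $1/K$ of $2\pi\mathbb Z$.

Let $U$ consist of the points of each cube with $|z|_\infty\le h/32$ and $\mu z_1$ within $1/K$ of $2\pi\mathbb Z$. Since $\mu h\ge ch/\Delta\to\infty$, we have $pt\le h/32$ and $|U|\ge c/K$. Take $\epsilon=aK^{-2}$. The condition $\epsilon\ge C_3t^\beta$ amounts to $\nu^{\beta-s}\ge CK^{\beta+2}$, which holds for large $n$ by the choice of $b_0$. Lemma A.5 applies, with
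$$\epsilon^2|U|\ge c\,a^2K^{-5}\ge c\,\Lambda^{-2sb_0-5}\,n^{-2s\beta/(2s\beta+d)}. \tag{A.9}$$

*Total variation.* Subtract $f_0$ from the data and divide by $\sigma$. Different cubes and images are independent, and pixels outside the chart have the same law under both hypotheses.

In one cube, the data have the law $\mathbb Q_\pm$ of $X^\pm_\vartheta$ plus a standard Gaussian vector, where $X^\pm_\vartheta$ is the vector of values of (A.7) divided by $\sigma$. By (A.8), $|X_\vartheta^\pm|\le1$. Under the standard Gaussian law, the likelihood ratios of the shifts $x$ and $x'$ have inner product $e^{x\cdot x'}$. Expanding the exponential and using the Cauchy–Schwarz inequality, we get
$$4\,\mathrm{TV}^2(\mathbb Q_+,\mathbb Q_-)\le\sum_{D\ge1}\frac1{D!}\big|\mathbb E(X^+_\vartheta)^{\otimes D}-\mathbb E(X^-_\vartheta)^{\otimes D}\big|^2 . \tag{A.10}$$
The terms with $D>\Lambda$ contribute at most $4\sum_{D>\Lambda}1/D!\le Ce^{-2\Lambda}$.

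For $D\le\Lambda$, an entry of the tensor difference, indexed by design points $z^1,\dots,z^D$, equals
$$\Big(\frac a\sigma\Big)^D\int q(\vartheta)\prod_{i=1}^DW(z^i+\vartheta\mathbf e)\Big[\prod_{i=1}^D\varpi_+(z^i_1+\vartheta)-\prod_{i=1}^D\varpi_-(z^i_1+\vartheta)\Big]d\vartheta .$$
The bracket is a trigonometric polynomial in $\vartheta$, and the moduli of its coefficients sum to at most $2^{D+1}$. Only products with an odd number of factors of frequency $\nu$ survive the subtraction. All its frequencies therefore have modulus at least $\nu-(D-1)\mu\ge\nu/2$.

By Leibniz's rule, the $\Lambda$th derivative of $q(\vartheta)\prod_iW(z^i+\vartheta\mathbf e)$ has $L^1$ norm at most $2(C\Lambda^2/\Delta)^\Lambda$. Integrate by parts $\Lambda$ times. If $C_5$ is large, each entry is at most $4(2a/\sigma)^De^{-\Lambda}$ in modulus. By (A.8), the squared norm of the tensor difference is at most $16e^{-2\Lambda}$.

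It follows from (A.10) that $\mathrm{TV}(\mathbb Q_+,\mathbb Q_-)\le Ce^{-\Lambda}$. There are at most $CnJ$ pairs consisting of a cube and an image. The laws of the full data are thus within total variation distance $CnJe^{-\Lambda}$, which is at most $1/2$ when $C_4$ is large. Together with (A.9), this gives the middle term with $b=2sb_0+5$.

Steps 1, 2 and 4 prove the first inequality of Theorem 4.1. Steps 1, 2 and 5 prove the second. ∎
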